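\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\check{R}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{The Trigonometric E$_8$ Intertwiner by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Dahiya and Mukhin for the $R$-matrix on the tensor square of the $249$-dimensional representation of the quantum affine algebra of type E$_8$. The generator $F_0$ maps singular vectors to singular vectors, and its matrices on them can be read off from a few coefficients. Together with one symmetry, this reduces the problem to three scalar equations and two linear systems of size $2\times2$. The proof uses no $q$-characters, no assumption on the orders of the poles, and no computer.

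\medskip
\noindent\textbf{\textit{AMS Classification numbers:}} 17B38, 17B37 (primary), 16T25.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible finite-dimensional module $V$ over a quantum affine algebra $U_q\tilde\g$ produces a solution of the quantum Yang-Baxter equation, namely the normalized intertwiner
$$\R(z):V(z)\otimes V\to V\otimes V(z).$$
Since $\R(z)$ commutes with the subalgebra $U_q\g$, it is described by one matrix for each multiplicity space of $V\otimes V$. When these spaces are one-dimensional, the entries are found from commutation with an affine generator, see \cite{J86}, \cite{DGZ94}. For $\g$ of type E$_8$, multiplicities already appear for the smallest non-trivial module. It has dimension $249$, and the answer contains a $3\times3$ block and a $2\times2$ block.

\medskip

The rational version of this $R$-matrix was found by Chari and Pressley \cite{CP91}. The trigonometric one was obtained by Zinn-Justin \cite{Z20} from a diagrammatic calculus of $U_q\g$-invariants, and was extended to the exceptional series in \cite{WZ24}.

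Dahiya and Mukhin \cite[Theorem 5.14]{DM25} computed the two blocks in a natural basis of singular vectors. They locate the poles with $q$-characters and take them to be simple, following their Conjecture 3.4. They then combine the values at $z=0,1,\infty$, the norms of the singular vectors and the non-linear inversion relation. Two signs remain, and these are settled by computer. The orders of the poles can also be extracted from Fujita's denominator formula \cite{F22}, whose proof uses graded quiver varieties.

\medskip

In this paper we prove the theorem of Dahiya and Mukhin, signs included, for every $q$ which is not a root of unity. See Theorem \ref{thm:main}. The argument is linear and rests on two observations.

First, as a $U_q\g$-module, $V=L\oplus\C n$, where $L$ is the adjoint module and $n$ is invariant. By a symmetry, $\R(z)$ acts by a single scalar on all the vectors $v\otimes n-n\otimes v$, $v\in L$. The action of $F_0$ on such a vector is immediate. Three choices of $v$ give this scalar and the eigenvalues on the summands of multiplicity one.

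Second, $F_0$ commutes with $E_1,\dots,E_8$. Hence it gives maps between spaces of singular vectors
$$S_{\om_0}\longrightarrow S_{\om_1}\longrightarrow S_{2\om_1}$$
of dimensions $2$, $3$, $1$. The invariant vectors are explicit, so $F_0$ itself produces the one complicated singular vector of weight $\om_1$, and we need only two of its terms. Each block is then found by inverting a $2\times 2$ matrix. The remaining poles appear as the zeroes of the two determinants.

\medskip

Solving the equation for an affine generator is Jimbo's method \cite{J86}; the computation in \cite{CP91} is based on its Yangian counterpart. The symmetry in Lemma \ref{lem:theta} is taken from \cite{DM25}, and we include its proof. Our model of $V$ is Lusztig's model of the adjoint module \cite{L90}, \cite[Chapter 5A]{Ja96}, extended to the affine node, cf.\ \cite{BFKL06}. Beyond the basic representation theory of $U_q\g$ and $U_q\tilde\g$, we quote only the two facts needed to state the theorem: the existence and uniqueness of $\R(z)$, and the decomposition of $L\otimes L$.

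\medskip

The paper is organized as follows. Section \ref{sec:prel} introduces the module $V$ and the intertwiner. In Section \ref{sec:meth} we compute the action of $F_0$ on singular vectors and the scalar eigenvalues of $\R(z)$. In Section \ref{sec:E8} we state and prove the theorem. Section \ref{sec:app} contains the routine verification of our model of $V$.

\section{Preliminaries}\label{sec:prel}

\subsection{The quantum affine algebra}
We fix the following notation.
\begin{enumerate}
\item The Lie algebra $\g$ is of type E$_8$, $\I=\{1,\dots,8\}$, and $\tilde\I=\I\cup\{0\}$. The affine Dynkin diagram is the chain $0,1,\dots,7$ with the node $8$ attached to the node $5$.

\item The root system is $\Phi$, with $(\alpha,\alpha)=2$ for $\alpha\in\Phi$. The simple roots and fundamental weights are $\alpha_i$ and $\om_i$, and $\om_0=0$. The highest root $\theta=\om_1$ has height $\hgt\theta=29$. We set $\alpha_0=-\theta$.

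\item The number $q\in\C^\times$ is not a root of unity, and $q^{1/2}$ is fixed. We set
$$\br k=q^k+q^{-k},\qquad \{k\}=q^k-q^{-k},\qquad [k]=\{k\}/\{1\}.$$
In \cite{DM25}, the first two are denoted by $[2]_k$ and $[2]_k^{\mathrm i}$. We use freely the rules $\br k\br l=\br{k+l}+\br{k-l}$ and $\{k\}\{l\}=\br{k+l}-\br{k-l}$.

\item Let $\kappa=\br8+\br6-[3]$. Then $\kappa\br3\br5=\br1\br{15}$, so $\kappa\neq0$. We fix $\nu\ne 0$ and $m$ by
\begin{equation}\label{nu}
\nu^2=\frac{\br1\{3\}\{5\}}{\kappa}=\frac{\{6\}\{10\}}{\br{15}}=\frac{\br{16}-\br4}{\br{15}}\,,\qquad
m=\br1-\nu^2=\frac{\br1(\br6-1)}{\kappa}\,.
\end{equation}

\item For a polynomial $p(z)$ of degree $k$, let $\bar p(z)=z^kp(z^{-1})$. We set
$$d_k=q^k-q^{-k}z,\qquad c_k=q^k+q^{-k}z,$$
so that $\bar d_k=q^kz-q^{-k}$ and $\bar c_k=q^kz+q^{-k}$.
\end{enumerate}

The algebra $U_q\tilde\g$ of level zero has Drinfeld-Jimbo generators $E_i,F_i,K_i^{\pm1}$, $i\in\tilde\I$, and coproduct
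$$\Delta K_i=K_i\otimes K_i,\quad \Delta E_i=E_i\otimes K_i^{1/2}+K_i^{-1/2}\otimes E_i,\quad \Delta F_i=F_i\otimes K_i^{1/2}+K_i^{-1/2}\otimes F_i .$$
On a vector of weight $\la$, the element $K_i^{1/2}$ acts by $q^{(\la,\alpha_i)/2}$. The generators with $i\in\I$ generate $U_q\g$, and $L_\la$ is the irreducible $U_q\g$-module of highest weight $\la$. A vector is called singular if it is killed by all $E_i$, $i\in\I$.

\subsection{The first fundamental module}
Let $V$ have a basis consisting of vectors $x_\alpha$ of weight $\alpha$, $\alpha\in\Phi$, and vectors $t_i$ of weight zero, $i\in\tilde\I$. Let $V_0$ be the span of the $t_i$. Define a symmetric bilinear form on $V$ as follows. The $x_\alpha$ are orthonormal and orthogonal to $V_0$. We have $(t_i,t_i)=[2]$, and for $i\ne j$ the product $(t_i,t_j)$ is $1$ if $i,j$ are adjacent and $0$ otherwise.

Let $\sigma$ be the involution of $V$ which sends $x_\alpha$ to $x_{-\alpha}$ and fixes $V_0$ pointwise. For $i\in\tilde\I$ and $h\in V_0$, set
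\begin{equation}\label{action}
E_ix_\alpha=\begin{cases}x_{\alpha+\alpha_i},&(\alpha,\alpha_i)=-1,\\ t_i,&\alpha=-\alpha_i,\\ 0,&\text{otherwise},\end{cases}
\qquad E_ih=(t_i,h)\,x_{\alpha_i},\qquad F_i=\sigma E_i\sigma .
\end{equation}
The operators $E_i$ and $F_i$ are adjoint to each other, on $V$ and on $V\otimes V$. Let $H$ be the span of $t_1,\dots,t_8$, and let $L=H\oplus\bigoplus_\alpha\C x_\alpha$.

\begin{lem}\label{lem:module}\leavevmode
\begin{enumerate}
\item The form is non-degenerate on $H$. There are a unit vector $n\in V_0$ orthogonal to $H$ and a vector $t\in H$ such that $t_0=t+\nu n$. In particular, $(t_0,n)=\nu$ and $(t_0,t)=m$.
\item There is a unit vector $e\in H$, orthogonal to $t_i$ for $i\ne0,5$, with $(t,e)=\nu/\{5\}$.
\item Formulas \eqref{action} make $V$ a first fundamental $U_q\tilde\g$-module. As a $U_q\g$-module, $V=L\oplus\C n\cong L_{\om_1}\oplus L_{\om_0}$.
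\end{enumerate}
\end{lem}

The proof is in Section \ref{sec:app}. The orthonormal basis of \cite[Section 7.5]{DM25} contains our $x_\alpha$, $e$ and $n$. Namely, $v_1=x_\theta$, $v_{248}=x_{-\theta}$, $v_{125}=e$ and $v_{249}=n$.

\subsection{\texorpdfstring{$R$}{R}-matrices}
The module $V(z)$ is obtained from $V$ by multiplying $E_0$ by $z$ and $F_0$ by $z^{-1}$. For all but finitely many $z\in\C^\times$, there is a unique homomorphism of $U_q\tilde\g$-modules
$$\R(z):V(z)\otimes V\to V\otimes V(z)$$
which fixes $x_\theta\otimes x_\theta$, and it is a rational function of $z$. See \cite{CP94}, \cite{FM01}, \cite{Ka02}. It does not change if both spectral parameters are multiplied by the same number. Below, $z$ is generic.

Set
$$A=F_0\otimes K_0^{1/2},\qquad B=K_0^{-1/2}\otimes F_0,\qquad X=A+zB,\qquad \bar X=zA+B.$$
The element $zF_0$ acts on $V(z)\otimes V$ by $X$ and on $V\otimes V(z)$ by $\bar X$. This gives Jimbo's equation
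\begin{equation}\label{jimbo}
\R(z)\,X=\bar X\,\R(z).
\end{equation}
For $i\in\I$, the operator $\Delta E_i$ commutes with $X$ for every $z$. Therefore $A$ and $B$ both map singular vectors to singular vectors.

Let $P$ be the flip of the two factors, and let $\Theta=P\circ(\sigma\otimes\sigma)$.

\begin{lem}\label{lem:theta}
The involution $\Theta$ commutes with $\R(z)$.
\end{lem}
\begin{proof}
On each of $V(z)\otimes V$ and $V\otimes V(z)$, conjugation by $\Theta$ inverts all $K_i$, exchanges $E_i$ with $F_i$ for $i\in\I$, and exchanges $E_0$ with $zF_0$. Hence $\Theta\R(z)\Theta$ is an intertwiner. It fixes $x_\theta\otimes x_\theta$, because $\R(z)$ is the identity on the $U_q\g$-module generated by $x_\theta\otimes x_\theta$, and this module contains $x_{-\theta}\otimes x_{-\theta}$. The lemma follows by uniqueness.
\end{proof}

\section{The computation of the \texorpdfstring{$R$}{R}-matrix by singular vectors}\label{sec:meth}

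\subsection{Singular vectors}
As in the classical case, we have
\begin{equation}\label{decomp}
L\otimes L\cong L_{2\om_1}\oplus L_{\om_2}\oplus L_{\om_7}\oplus L_{\om_1}\oplus L_{\om_0},\qquad
V\otimes V\cong L_{2\om_1}\oplus L_{\om_2}\oplus L_{\om_7}\oplus 3L_{\om_1}\oplus 2L_{\om_0}.
\end{equation}
Let $S_\la\subset V\otimes V$ be the space of singular vectors of weight $\la$. Let $\Omega\in H\otimes H$ be the tensor dual to the form on $H$. Set
$$s_\la=\sum_{\alpha,\beta\in\Phi,\ \alpha+\beta=\la}(-q)^{\hgt\alpha}\,x_\alpha\otimes x_\beta,$$
$$w_1=-s_{\om_0}-\Omega,\qquad w_2=n\otimes n,\qquad u_2=x_\theta\otimes n,\qquad u_3=n\otimes x_\theta .$$
The coefficients of $x_\theta\otimes x_{-\theta}$ and $x_{-\theta}\otimes x_\theta$ in $w_1$ are $q^{29}$ and $q^{-29}$.

\begin{lem}\label{lem:sing}
The vectors $s_{2\om_1}$, $s_{\om_2}$, $s_{\om_7}$ and $w_1$ are singular.
\end{lem}
\begin{proof}
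Let $\la\in\{2\om_1,\om_2,\om_7,\om_0\}$ and $i\in\I$. Suppose that $\alpha+\beta=\la+\alpha_i$ with $\alpha,\beta\in\Phi$. Since $\la$ is not a root, neither $\alpha$ nor $\beta$ equals $\alpha_i$. Since $(\alpha+\beta,\alpha_i)\geq2$, we get $(\alpha,\alpha_i)=(\beta,\alpha_i)=1$. So the coefficient of $x_\alpha\otimes x_\beta$ in $E_is_\la$ is
$$(-q)^{\hgt\alpha-1}q^{1/2}+(-q)^{\hgt\alpha}q^{-1/2}=0.$$
Terms with a factor in $V_0$ can occur only if $\la+\alpha_i$ is a weight of $V$, that is, only if $\la=\om_0$. In that case they add up to $-x_{\alpha_i}\otimes t_i-t_i\otimes x_{\alpha_i}=-E_i\Omega$.
\end{proof}

Thus $w_1,w_2$ is a basis of $S_{\om_0}$. We write $\equiv$ for equality modulo the span of all $x_\alpha\otimes x_\beta$.

\begin{lem}\label{lem:F0}
The line $S_{\om_1}\cap(L\otimes L)$ is spanned by a vector
$$u_0\equiv q^{15}\,x_\theta\otimes t-q^{-15}\,t\otimes x_\theta .$$
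In the bases $(w_1,w_2)$ and $(u_0,u_2,u_3)$, the maps $X,\bar X:S_{\om_0}\to S_{\om_1}$ have matrices
\begin{equation}\label{Y}
Y=\begin{bmatrix}\bar d_{15}&0\\ \nu q^{30}z&\nu\\ \nu q^{-30}&\nu z\end{bmatrix},\qquad
\bar Y=\begin{bmatrix} d_{15}&0\\ \nu q^{30}&\nu z\\ \nu q^{-30}z&\nu\end{bmatrix}.
\end{equation}
With the basis $x_\theta\otimes x_\theta$ of $S_{2\om_1}$, the maps $X,\bar X:S_{\om_1}\to S_{2\om_1}$ have matrices
\begin{equation}\label{ell}
\ell=\big(m\bar d_{16},\ \nu qz,\ \nu q^{-1}\big),\qquad \bar\ell=\big(md_{16},\ \nu q,\ \nu q^{-1}z\big).
\end{equation}
\end{lem}
\begin{proof}
We have $F_0x_{-\theta}=t_0$, $F_0h=(t_0,h)x_\theta$ for $h\in V_0$, and $K_0^{1/2}x_\theta=q^{-1}x_\theta$. Therefore
$$Aw_1\equiv-x_\theta\otimes t+q^{-30}\,t_0\otimes x_\theta,\qquad Bw_1\equiv q^{30}\,x_\theta\otimes t_0-t\otimes x_\theta .$$
Substitute $t_0=t+\nu n$. The vectors $Aw_1-\nu q^{-30}u_3$ and $Bw_1-\nu q^{30}u_2$ are singular, non-zero, and lie in $L\otimes L$. By \eqref{decomp} they are proportional. So $u_0$ exists, and
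$$Aw_1=-q^{-15}u_0+\nu q^{-30}u_3,\qquad Bw_1=q^{15}u_0+\nu q^{30}u_2 .$$
Together with $Aw_2=\nu u_2$ and $Bw_2=\nu u_3$, this gives \eqref{Y}.

On vectors of weight $\theta$, only the terms in $V_0\otimes x_\theta$ contribute to $A$, and only the terms in $x_\theta\otimes V_0$ contribute to $B$. Hence the matrices of $A$ and $B$ on $S_{\om_1}$ are $(-mq^{-16},0,\nu q^{-1})$ and $(mq^{16},\nu q,0)$. This gives \eqref{ell}.
\end{proof}

\subsection{A symmetry of the \texorpdfstring{$3\times3$}{3x3} block}
Let $M$ be the matrix of $\R(z)$ on $S_{\om_1}$ in the basis $(u_0,u_2,u_3)$. Let $N$ be its matrix on $S_{\om_0}$ in the basis $(w_1,w_2)$. Equation \eqref{jimbo} gives
\begin{equation}\label{two}
MY=\bar YN,\qquad \bar\ell M=\ell .
\end{equation}

\begin{lem}\label{lem:shape}
There are scalar functions $g_{ij}$ and $r$ of $z$ such that
$$M=\begin{bmatrix}g_{11}&g_{12}&g_{12}\\ g_{21}&g_{22}&g_{22}-r\\ g_{21}&g_{22}-r&g_{22}\end{bmatrix}.$$
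In particular, $\R(z)$ acts by $r$ on $v\otimes n-n\otimes v$ for all $v\in L$.
\end{lem}
\begin{proof}
Identify $\Hom_{U_q\g}(L,V\otimes V)$ with $S_{\om_1}$ by $\phi\mapsto\phi(x_\theta)$. By Lemma \ref{lem:theta}, the involution $\phi\mapsto\Theta\phi\sigma$ commutes with $M$. It exchanges $u_2$ with $u_3$, and it sends $u_0$ to $\pm u_0$. It remains to exclude the minus sign.

Let $\phi:L\to L\otimes L$ be a homomorphism with $\Theta\phi\sigma=-\phi$. The map $\Theta$ fixes every $x_\alpha\otimes x_{-\alpha}$ and acts on $H\otimes H$ by the flip. Hence $\phi(H)$ consists of skew-symmetric tensors in $H\otimes H$. Applying $E_1$ to $\phi(t_1)$, we obtain
$$\phi(x_{\alpha_1})=x_{\alpha_1}\otimes h-h\otimes x_{\alpha_1}\quad\text{for some } h\in H.$$
For $j\in\I$, the coefficient of $x_{\alpha_1}\otimes x_{-\alpha_j}$ in $F_j\phi(x_{\alpha_1})$ is a non-zero multiple of $(t_j,h)$. On the other hand, $F_j\phi(x_{\alpha_1})=\delta_{1j}\,\phi(t_1)\in H\otimes H$. So $h$ is orthogonal to $H$. Thus $h=0$ and $\phi=0$.
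\end{proof}

\subsection{Summands of multiplicity one}
For $\la=2\om_1,\om_2,\om_7$, let $r_\la$ be the eigenvalue of $\R(z)$ on $L_\la$. We have $r_{2\om_1}=1$.

\begin{lem}\label{lem:scalars}
We have $r=r_{\om_2}=\bar d_1/d_1$ and $r_{\om_7}=\bar d_1\bar d_6/(d_1d_6)$.
\end{lem}
\begin{proof}
In each case $\gamma=\la-\theta$ is a root. It is, respectively, $\theta$, $\theta-\alpha_1$, and the highest root of the subsystem E$_7$ on the nodes $2,\dots,8$. Set $k=(\gamma,\theta)$ and $\epsilon=q^{-k}(-q)^{29-\hgt\gamma}$. The values are
$$\begin{array}{c|ccc}
\la&2\om_1&\om_2&\om_7\\ \hline
k&2&1&0\\
\hgt\gamma&29&28&17\\
\epsilon&q^{-2}&-1&q^{12}
\end{array}$$
Let $y=x_\gamma\otimes n-n\otimes x_\gamma$. Since $F_0x_\gamma=0$ and $F_0n=\nu x_\theta$, we have
$$Ay=-\nu q^{-k/2}\,x_\theta\otimes x_\gamma,\qquad By=\nu q^{k/2}\,x_\gamma\otimes x_\theta .$$
So $(s_\la,By)\neq0$ and $(s_\la,Ay)=-\epsilon\,(s_\la,By)$.

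By \eqref{jimbo} and Lemma \ref{lem:shape}, $\R(z)Xy=r\bar Xy$. Distinct isotypic components of $V\otimes V$ are orthogonal, because $E_i$ is adjoint to $F_i$. Hence pairing with $s_\la$ gives
$$r_\la\,(z-\epsilon)=r\,(1-\epsilon z).$$
The case $\la=2\om_1$ determines $r$. The other two cases determine $r_{\om_2}$ and $r_{\om_7}$.
\end{proof}

\section{The \texorpdfstring{$R$}{R}-matrix of type \texorpdfstring{E$_8$}{E8}}\label{sec:E8}

We use the bases of \cite{DM25}. In $S_{\om_0}$ the basis is $(w_1,w_2)$. In $S_{\om_1}$ it is $(u_1,u_2,u_3)$, where $u_1\in L\otimes L$ is normalized by $(u_1,x_\theta\otimes e)=q^{15}$. By Lemmas \ref{lem:module} and \ref{lem:F0},
\begin{equation}\label{u1}
u_1=\{5\}\,\nu^{-1}u_0 .
\end{equation}
Let $P^q_\la$ be the projectors for \eqref{decomp}. For $\la=\om_1,\om_0$, we write $f\otimes P^q_\la$ for the $U_q\g$-map which has matrix $f$ on $S_\la$ and vanishes on the other isotypic components. Note that $d_k=q^k(1-q^{-2k}z)$ and $\bar d_k=-q^{-k}(1-q^{2k}z)$.

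\begin{thm}\label{thm:main}
The intertwiner is
$$\R(z)=P^q_{2\om_1}+\frac{\bar d_1}{d_1}\,P^q_{\om_2}+\frac{\bar d_1\bar d_6}{d_1d_6}\,P^q_{\om_7}
+\frac{f_{\om_1}(z)}{d_1d_6d_{10}}\otimes P^q_{\om_1}+\frac{f_{\om_0}(z)}{d_1d_6d_{10}d_{15}}\otimes P^q_{\om_0},$$
where
{\small
$$f_{\om_1}(z)=\begin{bmatrix}
-q^{-15}-q^{-6}\alpha_{q^{-1}}z+q^6\alpha_qz^2+q^{15}z^3&\beta_qz(1-z)&\beta_qz(1-z)\\[3pt]
\gamma_qz(1-z)&a_qz(q^{15}+q^{-15}z)&(1-z)(q^{15}-b_qz+q^{-15}z^2)\\[3pt]
\gamma_qz(1-z)&(1-z)(q^{15}-b_qz+q^{-15}z^2)&a_qz(q^{15}+q^{-15}z)
\end{bmatrix},$$
$$f_{\om_0}(z)=\begin{bmatrix}
q^{-30}-q^{-15}\zeta_qz+\xi_qz^2-q^{15}\zeta_qz^3+q^{30}z^4&\eta_qz(1-z^2)\\[3pt]
\rho_qz(1-z^2)&q^{30}-q^{15}\zeta_qz+\xi_qz^2-q^{-15}\zeta_qz^3+q^{-30}z^4
\end{bmatrix},$$}%
and the constants are
\begin{gather*}
\alpha_q=\frac{\{19\}-\br{17}-\{13\}-2q^{15}+q^{11}+q^9-q^{-1}}{\kappa},\qquad
\beta_q=\frac{\{2\}\{3\}}{\kappa},\\
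\gamma_q=\frac{\{2\}\{5\}\br{16}(\br6-1)[15]}{\kappa},\qquad
a_q=\eta_q=\frac{\{2\}\{3\}\{5\}}{\kappa},\qquad
b_q=\frac{\br1\br{12}-\br7}{\kappa},\\
\zeta_q=\frac{\br1\br{16}(\br6-1)}{\kappa},\qquad
\xi_q=\br{32}-\br{30}+\br{18}+\br{10}+2,\qquad
\rho_q=\eta_q\br6\br{10}\br{12}[31].
\end{gather*}
\end{thm}

\begin{proof}
The first three terms are given by Lemma \ref{lem:scalars}. We express the constants through $\nu$ and $m$, and then solve \eqref{two}.

\medskip
\noindent\emph{The constants.} Directly from \eqref{nu},
\begin{equation}\label{const1}
a_q=\eta_q=\{1\}\nu^2,\qquad \beta_q=\eta_q/\{5\},\qquad \zeta_q=\br{16}m,\qquad \gamma_q=\{5\}\{15\}\zeta_q .
\end{equation}
We also have
\begin{gather}
q^6\alpha_q=q^{15}\eta_q+q^{-15}-\zeta_q,\qquad b_q=q^{17}-q^{15}+q^{-1}\br4-q^{15}\eta_q,\label{const2}\\
\xi_q=\br{32}+\br1m-\br{29}\nu^2,\qquad \rho_q=\{31\}(\br{29}-m).\label{const3}
\end{gather}
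To see \eqref{const2}, multiply by $\kappa$ and insert
$$\kappa\eta_q=\{10\}-\{6\}-\{4\},\qquad \kappa\zeta_q=\br{23}+\br{21}-\br{17}-\br{15}+\br{11}+\br9 .$$
To see \eqref{const3}, note that by \eqref{nu}
$$\br1m-\br{29}\nu^2=\br1^2-\br{14}\big(\br{16}-\br4\big),\qquad \br{15}\big(\br{29}-m\big)=\br{44}-\br4=\{20\}\{24\}.$$

\medskip
\noindent\emph{The $3\times3$ block.} Consider the rows
$$\psi=(\nu\bar c_{15},\,-z,\,1),\qquad \bar\psi=(\nu c_{15},\,-1,\,z).$$
By \eqref{Y}, $\psi Y=0$ and $\bar\psi\bar Y=0$. By \eqref{two}, $\bar\psi MY=0$. Since $Y$ has rank two, $\bar\psi M$ is a multiple of $\psi$. Evaluation on the eigenvector $(0,1,-1)^T$ of $M$ gives $\bar\psi M=r\psi$.

Write out the first two entries of $\bar\psi M=r\psi$ and of $\bar\ell M=\ell$. Using $r=\bar d_1/d_1$ and $q+q^{-1}r=\{2\}/d_1$, we get
\begin{equation}\label{sys3}
\begin{bmatrix}\nu c_{15}&z-1\\ md_{16}&\nu c_1\end{bmatrix}
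\begin{bmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{bmatrix}
=\frac1{d_1}\begin{bmatrix}\nu\bar d_1\bar c_{15}&0\\ md_1\bar d_{16}&\nu\{2\}z\end{bmatrix}.
\end{equation}
By \eqref{nu}, $\nu^2\br{14}-m\br{16}=\br1\big(\nu^2\br{15}-\br{16}\big)=-\br1\br4$. So the determinant of the leftmost matrix is
$$\nu^2c_1c_{15}+m(1-z)d_{16}=\br1\big(q^{16}-\br4z+q^{-16}z^2\big)=\br1\,d_6d_{10}.$$
Let $D=d_1d_6d_{10}$. Cramer's rule gives
\begin{align*}
\br1Dg_{11}&=\nu^2c_1\bar d_1\bar c_{15}+m(1-z)d_1\bar d_{16},& Dg_{12}&=\nu\{1\}z(1-z),\\
\br1Dg_{21}&=\nu m\big(d_1c_{15}\bar d_{16}-\bar d_1\bar c_{15}d_{16}\big),& Dg_{22}&=a_qzc_{15}.
\end{align*}
We expand the two formulas on the left. Using $c_1\bar d_1=z^2+\{2\}z-1$ and $\nu^2+m=\br1$, we find
$$Dg_{11}=-q^{-15}+\big(q^{-15}\eta_q-q^{15}+\zeta_q\big)z+\big(q^{15}\eta_q+q^{-15}-\zeta_q\big)z^2+q^{15}z^3 .$$
By \eqref{const2}, this is the top left entry of $f_{\om_1}$. Using $d_1c_{15}=q^{16}-\{14\}z-q^{-16}z^2$, we find
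$$d_1c_{15}\bar d_{16}-\bar d_1\bar c_{15}d_{16}=\big(\{32\}+\{14\}\br{16}\big)z(1-z)=\br1\{15\}\br{16}\,z(1-z).$$
Hence $Dg_{21}=\nu\{15\}\zeta_qz(1-z)$. The change of basis \eqref{u1} multiplies $g_{21}$ by $\{5\}/\nu$ and divides $g_{12}$ by the same number. By \eqref{const1}, this produces the entries $\gamma_qz(1-z)$ and $\beta_qz(1-z)$.

Finally, $D(g_{22}-r)=\eta_qzc_{15}-\bar d_1d_6d_{10}$ is a cubic. It vanishes at $z=1$, since $\eta_q\br{15}=\{1\}\{6\}\{10\}$. By \eqref{const2}, its coefficients of $1$, $z$, $z^3$ are $q^{15}$, $-q^{15}-b_q$, $-q^{-15}$. So it equals $(1-z)(q^{15}-b_qz+q^{-15}z^2)$.

\medskip
\noindent\emph{The $2\times2$ block.} Multiply $\bar YN=MY$ on the left by the rows $\varphi=(0,1,-1)$ and $\bar\ell$. Since $\varphi M=r\varphi$ and $\bar\ell M=\ell$, we obtain
$$\varphi\bar YN=r\,\varphi Y,\qquad \bar\ell\,\bar YN=\ell\,Y.$$
Let $p=q^{31}-mz+q^{-31}z^2$. By \eqref{Y} and \eqref{ell},
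$$\varphi\bar Y=\nu(d_{30},\,z-1),\quad \varphi Y=\nu(\bar d_{30},\,1-z),\quad \bar\ell\,\bar Y=\br1(p,\,\nu^2z),\quad \ell\,Y=\br1(\bar p,\,\nu^2z).$$
Therefore
\begin{equation}\label{sys2}
\begin{bmatrix}d_{30}&z-1\\ p&\nu^2z\end{bmatrix}N
=\frac1{d_1}\begin{bmatrix}\bar d_1\bar d_{30}&(1-z)\bar d_1\\ d_1\bar p&\nu^2zd_1\end{bmatrix}.
\end{equation}
By \eqref{nu}, $\nu^2q^{\pm30}-m=q^{\pm15}\big(\br{16}-\br4\big)-\br1$. So the determinant of the leftmost matrix is
$$\nu^2zd_{30}+(1-z)p=q^{31}-(q^{19}+q^{11}+q)z+(q^{-19}+q^{-11}+q^{-1})z^2-q^{-31}z^3=d_6d_{10}d_{15}.$$
We have $d_1+\bar d_1=\{1\}(1+z)$ and $d_1d_{30}=p-(\br{29}-m)z$. By Cramer's rule, the entries of $f=d_1d_6d_{10}d_{15}N$ are
\begin{align*}
f_{12}&=\nu^2z(1-z)(d_1+\bar d_1)=\{1\}\nu^2z(1-z^2),\\
f_{21}&=\bar p\,d_1d_{30}-p\,\bar d_1\bar d_{30}=(\br{29}-m)\,z\,(p-\bar p)=\{31\}(\br{29}-m)\,z(1-z^2),\\
f_{11}&=\nu^2z\,\bar d_1\bar d_{30}+(1-z)d_1\bar p\\
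&=q^{-30}-m(q+q^{-31})z+\big(\br{32}+\br1m-\br{29}\nu^2\big)z^2-m(q^{31}+q^{-1})z^3+q^{30}z^4,\\
f_{22}&=\nu^2z\,d_1d_{30}+(z-1)\bar d_1p=\bar f_{11}.
\end{align*}
By \eqref{const1} and \eqref{const3}, $f=f_{\om_0}(z)$.
\end{proof}

The assumption on the poles made in \cite{DM25} for this module is now a consequence of the formula.

\begin{cor}
The poles of $\R(z)$ are $q^2$, $q^{12}$, $q^{20}$, $q^{30}$, and all of them are simple.
\end{cor}
\begin{proof}
These are the four distinct zeroes of the common denominator $d_1d_6d_{10}d_{15}$. The entry $\eta_qz(1-z^2)$ vanishes at none of them.
\end{proof}

\section{Appendix}\label{sec:app}

Here we prove Lemma \ref{lem:module}.

\subsection{The zero weight space}
For $3\le k\le9$, let $G_k$ be the Gram determinant of $t_{9-k},\dots,t_8$. Then $G_3=[2][3]$, $G_4=[5]$ and $G_{k+1}=[2]G_k-G_{k-1}$. Hence $G_k=[k-3][5]-[k-4][2][3]$. In particular,
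$$G_8=\kappa,\qquad G_9=\br1\{3\}\{5\}.$$
So the form is non-degenerate on $H$, and the component of $t_0$ orthogonal to $H$ has square norm $G_9/G_8=\nu^2$. This proves (1).

The vector $y=[5]t_0-[4]t_1+[3]t_2-[2]t_3+t_4$ is orthogonal to $t_i$ for $i\neq0,5$, and $(y,t_0)=[6]$. Its projection $y'=y-[5]\nu n$ to $H$ is orthogonal to the same $t_i$. Since $\nu^2\big(1+\{5\}^2\big)=\nu^2\br{15}/\br5=\{5\}\{6\}$, we have
$$(y',t)=[6]-[5]\nu^2=[5]\nu^2/\{5\}^2,\qquad (y',y')=[5]\,(y',t).$$
Thus $e=\{5\}y'/([5]\nu)$ satisfies (2).

\subsection{The module structure}
The relations involving $K_i$ hold by the choice of weights. On $h\in V_0$ we have $E_iF_ih=(t_i,h)t_i=F_iE_ih$. On $x_\alpha$ the commutator $[E_i,F_i]$ acts by $[(\alpha,\alpha_i)]$, as required.

Let $i\ne j$. Then $\alpha_i-\alpha_j$ is not a weight of $V$. So $E_iF_j$ and $F_jE_i$ vanish on $V_0$, and they vanish on $x_\alpha$ unless $\beta=\alpha+\alpha_i-\alpha_j$ is a root. If $\beta$ is a root, then $(\alpha,\alpha_j)-(\alpha,\alpha_i)=2-(\alpha_i,\alpha_j)$. There are two possibilities.
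\begin{itemize}
\item $\alpha=\alpha_j$ or $\alpha=-\alpha_i$. Then both products send $x_\alpha$ to $(t_i,t_j)x_\beta$.
\item $(\alpha_i,\alpha_j)=0$, $(\alpha,\alpha_j)=1$ and $(\alpha,\alpha_i)=-1$. Then both products send $x_\alpha$ to $x_\beta$.
\end{itemize}
Hence $[E_i,F_j]=0$.

The Serre relations follow in the usual way. Consider the adjoint action on $\End V$ of the $i$-th copy of $U_q\mathfrak{sl}_2$, in the conventions of \cite[Chapter 4]{Ja96}. The operator $E_j$ is a lowest weight vector of weight $(\alpha_i,\alpha_j)$ in a finite-dimensional module. So it is killed by $(\ad E_i)^{1-(\alpha_i,\alpha_j)}$, which is the Serre relation. Conjugation by $\sigma$ gives the relations for the $F_i$.

Both $L$ and $\C n$ are $U_q\g$-submodules. By (1), and since $\theta$ is the only dominant root, the singular vectors in $L$ are the multiples of $x_\theta$. So $L\cong L_{\om_1}$. As $\nu\neq0$, neither $L$ nor $\C n$ is stable under $E_0$. Thus $V$ is an irreducible $U_q\tilde\g$-module of highest weight $\om_1$. By the classification in terms of Drinfeld polynomials \cite[Section 12.2]{CP94}, it is a first fundamental module. This proves (3). \qed

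\end{document}
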